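\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\mathbf{1}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[Recursions with diagonal operators]{Tails of stochastic recurrence equations with diagonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $X\eqd AX+B$ in infinite dimensions when $A$ is diagonal: a multiplication operator on a function space, or a random member of a norm separable family of commuting normal operators on a Hilbert space. Under conditions of Kesten--Goldie type, with no spectral gap, we prove that $\|X\|$ is regularly varying, apart from a degenerate case. The slowly varying factor need not be asymptotically constant. For a smooth $k$-parameter family of equations whose smallest tail index $\alpha$ is attained on a $j$-dimensional set, the $L^p$ norm has the tail $Ct^{-\alpha}(\log t)^{j/2-k\alpha/(2p)}$ with an explicit $C$. The results apply to maxima and aggregates of GARCH volatilities.
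\end{abstract}
\maketitle

\section{Introduction}

Our subject is the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
X_n=A_nX_{n-1}+B_n,
\end{equation}
driven by i.i.d.\ pairs $(A_n,B_n)$, and the identity in law $X\eqd AX+B$ satisfied by its stationary solution. On the real line the Kesten--Goldie theorem \cite{Kes,Gol} gives $\P(|X|>t)\sim ct^{-\alpha}$, where $\E|A|^\alpha=1$. For diagonal $d\times d$ matrices the tail was found by Damek \cite{Dam}, after a special case had been settled by Mentemeier and Wintenberger \cite{MW}. The coordinates fall into finitely many blocks, different blocks are asymptotically independent, and the tail constant is the sum of the constants of the blocks.

Here $A$ is a diagonal operator in infinite dimensions. The model case is a family of scalar equations
\[
X(u)\eqd A(u)X(u)+B(u),\qquad u\in T,
\]
coupled through their coefficients. Each coordinate obeys the Kesten--Goldie theorem, and two coordinates are typically asymptotically independent. These facts do not determine the tail of a norm of $X$. The sum of the constants may diverge and, however high the level, some coordinates are so close that they have not yet separated.

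We prove that regular variation of the norm survives. Outside a degenerate case,
\begin{equation}\label{introRV}
\P(\|X\|>t)=t^{-\alpha}\mathcal L(t),\qquad \mathcal L\ \text{slowly varying},
\end{equation}
see Theorem \ref{main}. For commuting normal operators this needs no assumption on the shape of their joint spectrum, and $B$ is an arbitrary random vector with enough moments. The factor $\mathcal L$ may tend to zero, and it may grow faster than any prescribed function of the form $t^{o(1)}$.

When $A$ and $B$ are continuous functions of $u$, we identify $\mathcal L$. Theorem \ref{renewal} shows that the tail is equivalent to an explicit renewal function of the products $A_1\cdots A_n$. Theorem \ref{moments} expresses it, for $L^p$ norms, through the moments $\E\|A_1\cdots A_n\|_p^\alpha$ with $n$ of order $\log t$. For a smooth family with $T\subset\R^k$ this gives
\begin{equation}\label{introsmooth}
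\P(\|X\|_p>t)\sim C\,t^{-\alpha}(\log t)^{\frac j2-\frac{k\alpha}{2p}},\qquad 1\le p\le\infty,
\end{equation}
where $j$ is the dimension of the set of coordinates with the heaviest tail, see Theorem \ref{smooth}. As in \cite{Dam}, we never need $B$ to be independent of $X$.

\subsection{Matrix iterations}
Kesten's theorem and its extensions \cite{Kes,AM,BDGHU,GLP} concern matrices that are irreducible in some sense or are similarities, and they give pure powers. See \cite{BDM} for an account. Logarithmic corrections occur for triangular $2\times2$ matrices with equal indices \cite{DZ,DMa}, where they come from the off-diagonal entry. In the diagonal case, Damek and Mentemeier \cite{DMe} have recently refined \cite{Dam} by finding the hidden regular variation of two blocks. All these results are finite-dimensional. Regular variation of linear processes in Banach spaces is studied in \cite{MS}, but there it is inherited from the noise. We know of no earlier result like \eqref{introRV} for infinitely many blocks.

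From \cite{Dam} we take the notion of a block, the strict H\"older inequality that separates blocks, and the use of H\"older test functions to control a dependent $B$. The renewal theorem used there is replaced by a compactness argument.

\subsection{Likelihood ratios}
If $\E|A(u)|^\alpha=1$ for all $u$, the variables $|A(u)|^\alpha$ are the densities of a statistical model. Then $\E\|A_1\cdots A_n\|_\infty^\alpha$ is the integral of its maximal likelihood, known in coding theory as the Shtarkov sum \cite{Sht}. Its asymptotics for smooth models is Rissanen's formula \cite{Ris}, and this is how Fisher information enters the constant in \eqref{introsmooth}. A factor $(\log t)^{k/2}$ of the same origin appears in the error probabilities of repeated likelihood ratio tests for exponential and curved exponential families \cite{LS,Lal}. Those results rely on a quadratic expansion of the likelihood. Theorems \ref{main}, \ref{renewal} and \ref{moments} assume no such expansion.

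\subsection{Applications to financial models}
Diagonal SREs describe volatilities in CCC-GARCH models and returns in diagonal BEKK-ARCH models \cite{MW,Dam}. A continuum of coordinates arises when the assets are indexed by their parameters, or when the observations are curves. The latter is the setting of functional ARCH models \cite{HHR}, whose pointwise version is diagonal.

The natural risk variables are then the maximum and the aggregate of the volatilities. By \eqref{introsmooth}, the first can be heavier than every coordinate by a power of $\log t$. The second can be lighter than the worst coordinate by a power of $\log t$.

\section{Main results}

Let $T$ be a compact metric space and $C(T)$ the algebra of continuous real or complex functions on it. Let $\cX$ be a separable Banach space on which $C(T)$ acts as a unital algebra of operators, with
\[
\|gx\|\le\|g\|_\infty\|x\|,\qquad g\in C(T),\ x\in\cX.
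\]
The spaces $C(T)$ and $L^p(T,\mu)$, $1\le p<\infty$, are examples. Another is a separable Hilbert space with a norm separable family of commuting normal operators. By the theorems of Fuglede and Gelfand, such a family generates an algebra $C(T)$, where $T$ is the joint spectrum. In that setting continuity in $u$ is automatic.

We are given random elements $A\in C(T)$ and $B,X\in\cX$ such that
\begin{equation}\label{H0}
X\eqd AX+B,\qquad A\ \text{and}\ X\ \text{are independent}.
\end{equation}
We assume that, for some $\alpha,\sigma>0$,
\begin{gather}
\max_{u\in T}\E|A(u)|^\alpha=1,\label{H1}\\
\E\|A\|_\infty^{\alpha+\sigma}+\E\|B\|^{\alpha+\sigma}<\infty.\label{H2}
\end{gather}
Put $\ell=|A|^\alpha$, $\lambda(u)=\E\ell(u)$ and $T_0=\{u:\lambda(u)=1\}$. The last assumption is that, for $u\in T_0$,
\begin{equation}\label{H3}
\text{the law of }\log|A(u)|\text{ given }A(u)\ne0\text{ is non-arithmetic}.
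\end{equation}

We write $\Pi_n=A_1\cdots A_n$, where the $A_i$ are independent copies of $A$, and $\Pi_0=1$. By Lemma \ref{products}, \eqref{H1} is Kesten's condition $\lim_n(\E\|\Pi_n\|_\infty^\alpha)^{1/n}=1$. The same lemma shows that the series $\sum_n\Pi_{n-1}B_n$ converges, so \eqref{sre} has a stationary solution. The \emph{blocks} are the equivalence classes of $T_0$ under the relation $|A(u)|=|A(v)|$ a.s.

\begin{thm}\label{main}
Under \eqref{H0}--\eqref{H3}, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\E\|X\|^s<\infty$ for some $s>\alpha$.
\item[(ii)] $\P(\|X\|>t)$ is regularly varying with index $-\alpha$.
\end{enumerate}
In case {\rm(ii)}, if $g,h\in C(T)$ and no block meets both $\{g\ne0\}$ and $\{h\ne0\}$, then
\begin{equation}\label{indep}
\P(\|gX\|>t,\ \|hX\|>t)=o\big(\P(\|X\|>t)\big).
\end{equation}
If $X$ is independent of $(A,B)$, then {\rm(i)} holds if and only if $gX$ is a.s.\ constant for some $g\in C(T)$ with no zero on $T_0$.
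\end{thm}

\noindent{\bf Remark.} The theorem concerns the norm, and this cannot be improved in general. Suppose that $\cX=L^p(T,\mu)$ and every block is $\mu$-null, or that $\cX=C(T)$ and no block has an interior point. Then in case (ii) the laws of $X/\|X\|$ given $\|X\|>t$ have no weak limit point in $\cX$ as $t\to\infty$, see Section \ref{sec:main}. So $X$ is not regularly varying as an element of $\cX$.

\medskip
For the next three theorems, let $\cX=C(T)$ with real scalars. Put
\[
m(u)=\E\,\ell(u)\log\ell(u),\qquad b(u)=\E\big[|A(u)X(u)+B(u)|^\alpha-|A(u)X(u)|^\alpha\big].
\]
Both functions are continuous. We have $m>0$ on $T_0$ and $b\ge0$ outside $T_0$, see Section \ref{sec:main}. We add two assumptions:
\begin{equation}\label{H4}
\text{every block is a single point},\qquad b>0\ \text{on}\ T_0.
\end{equation}
On $T_0$, the ratio $c=b/m$ is the Goldie constant of $|X(u)|$. If $X$ is independent of $(A,B)$, it is positive unless $X(u)$ is a.s.\ constant, by Theorem \ref{goldie}. We extend $c$ from $T_0$ to a continuous nonnegative function on $T$ in any way.

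A norm on $C(T)$ is a \emph{lattice norm} if $|g|\le|h|$ implies that the norm of $g$ is at most that of $h$.

\begin{thm}\label{renewal}
Assume \eqref{H0}--\eqref{H3} and \eqref{H4}. For every lattice norm $\|\cdot\|_*$ on $C(T)$,
\[
\P(\|X\|_*>t)\sim\sum_{n=0}^\infty\P\big(\|b^{1/\alpha}\Pi_n\|_*>t\big),\qquad t\to\infty,
\]
and both sides are regularly varying with index $-\alpha$.
\end{thm}

Now let $\|\cdot\|_p$, $1\le p\le\infty$, be the $L^p$ norm for a finite measure $\mu$ with support $T$. For continuous $g\ge0$ and real $x\ge0$ put
\[
S_g(x)=\E\big\|g^{1/\alpha}\Pi_{\lfloor x\rfloor}\big\|_p^\alpha,\qquad S=S_1.
\]

\begin{thm}\label{moments}
Assume \eqref{H0}--\eqref{H3} and \eqref{H4}.

{\rm(a)} Suppose that $T_0=T$ or $p\le\alpha$, and let $0<m_-<m<m_+$ on $T_0$. Then, as $t\to\infty$,
\[
(1-o(1))\min_\pm S_c\Big(\frac{\alpha\log t}{m_\pm}\Big)\le t^\alpha\,\P(\|X\|_p>t)\le(1+o(1))\max_\pm S_c\Big(\frac{\alpha\log t}{m_\pm}\Big).
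\]

{\rm(b)} Suppose that $S$ is regularly varying with index $\kappa$ and that there is a probability measure $\rho$ on $T_0$ with $S_g(n)/S(n)\to\int g\,d\rho$ for every continuous $g\ge0$. If $p>\alpha$, suppose also that, with $C$ independent of $g$,
\begin{equation}\label{loss}
\limsup_{n\to\infty}\frac{nS_{(1-\lambda)g}(n)}{S(n)}\le C\int g\,d\rho.
\end{equation}
Then
\[
\P(\|X\|_p>t)\sim t^{-\alpha}\,S(\alpha\log t)\int_{T_0}c\,m^{-\kappa}\,d\rho.
\]
\end{thm}

\noindent{\bf Remark.} Condition \eqref{loss} is void when $T_0=T$. Suppose that $T_0=T$ and $p=\infty$. For $u\ne v$,
\[
\E\min\big(|\Pi_n(u)|^\alpha,|\Pi_n(v)|^\alpha\big)\le\big(\E\sqrt{\ell(u)\ell(v)}\,\big)^n\to0,
\]
so $S_c(n)\to\sum_uc(u)$. Hence the tail is a pure power if and only if $T$ is finite. In that case we recover the constant of \cite{Dam} for one-point blocks, although \eqref{H2} asks slightly more of $A$ than is needed there.

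\medskip
Finally we describe smooth families. Let $T\subset\R^k$ be compact and convex with nonempty interior, and let $\mu$ be Lebesgue measure. We assume the following.
\begin{enumerate}
\item[(S1)] $\log\ell\in C^2(T)$ a.s., and $\|\log\ell\|_{C^2}$ has moments of all orders.
\item[(S2)] Either $T_0=T$, and then we put $j=k$ and $\det Q=1$; or $T_0$ is a compact $j$-dimensional $C^2$ submanifold, without boundary, of the interior of $T$, and the restriction $Q(u)$ of $-\nabla^2\lambda(u)$ to its normal space is positive definite.
\item[(S3)] $J(u)=-\E\,\ell(u)\nabla^2\log\ell(u)$ is positive definite for $u\in T_0$.
\end{enumerate}
Note that $J=I-\nabla^2\lambda$, where $I=\E\,\ell\,(\nabla\log\ell)(\nabla\log\ell)^\top$ is the Fisher information. So (S3) is automatic if $j=0$, and $J=I$ if $T_0=T$.

\begin{thm}\label{smooth}
Assume \eqref{H0}--\eqref{H3}, \eqref{H4} and {\rm(S1)--(S3)}. Let $1\le p\le\infty$, $q=p/\alpha$ and
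\[
\kappa=\frac j2-\frac{k\alpha}{2p}.
\]
Then $\P(\|X\|_p>t)\sim C_p\,t^{-\alpha}(\log t)^\kappa$, where
\[
C_p=q^{-\frac k{2q}}\int_{T_0}c\,\Big(\frac{\alpha}{2\pi m}\Big)^{\kappa}\,\frac{(\det J)^{\frac12(1-\frac1q)}}{(\det Q)^{\frac12}}\,d\vol_j .
\]
Here $\vol_0$ is the counting measure, and for $p=\infty$ we read $1/q=0$ and $q^{-k/(2q)}=1$.
\end{thm}

The proofs are organized as follows. In Section \ref{sec:prelim} we replace a vector $x$ by the seminorm $g\mapsto\|gx\|$ on $C(T)$. Such seminorms form a cone with a compact base, so rescaled tails have limit points there even when they have none in $\cX$. This device is close to the types of Krivine and Maurey \cite{KM}.

In Section \ref{sec:hom} we show that every limit point is invariant under $A$, lives on single blocks, and is homogeneous. The last step applies the Choquet--Deny theorem to limits of dilated measures, an idea used for the critical scalar recursion in \cite{BBE}. Theorems \ref{main} and \ref{renewal} follow in Section \ref{sec:main}. In Section \ref{sec:moments} we evaluate the renewal function by a discrete analogue of Tanaka's formula, and Section \ref{sec:smooth} treats smooth families.

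\subsection{Examples}
\

\noindent{\bf Nonstandard scaling.} Let $\cX=C(T)$. Suppose that $\E|A(u)|^{\alpha(u)}=1$ for a continuous positive function $\alpha(\cdot)$, and consider $|x|_\alpha=\max_u|x(u)|^{\alpha(u)}$, as in \cite{MW,Dam}. Put $\alpha=\max_u\alpha(u)$ and $\tilde x=|x|^{\alpha(\cdot)/\alpha}$. Then
\[
\tilde X\eqd\tilde A\tilde X+B',\qquad B'=\widetilde{AX+B}-\tilde A\tilde X,\qquad |B'|\le\tilde B.
\]
This is an equation of the form \eqref{H0} with $T_0=T$, in which $B'$ depends on $\tilde X$. If it satisfies the assumptions of Theorem \ref{smooth}, then
\[
t\,\P(|X|_\alpha>t)\sim\Big(\frac{\log t}{2\pi}\Big)^{k/2}\int_Tc\,m^{-k/2}\sqrt{\det I}\,du.
\]
This is the continuous counterpart of the sum over blocks in \cite{Dam}.

\medskip
\noindent{\bf GARCH(1,1) volatilities.} Let $A(u)=a_1(u)Z^2+a_2(u)$ and $B(u)=a_0(u)$, where $Z$ is standard normal and the $a_i$ are positive $C^2$ functions. Suppose that $\lambda$ attains its maximum $1$ at a single point, which is interior and nondegenerate. Then $\max_uX(u)$ has a pure power tail, while
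\[
\P\Big(\int_TX(u)\,du>t\Big)\sim C_1\,t^{-\alpha}(\log t)^{-k\alpha/2}.
\]
For the integrated family $A(u)=uZ^2+1-u$, $B=1$, with $u$ in a compact interval $T\subset(0,1)$, we have $\alpha=1$, $b=1$ and $I(u)=\E[(Z^2-1)^2/A(u)]$. Hence
\[
\P\big(\max_uX(u)>t\big)\sim\frac1t\sqrt{\frac{\log t}{2\pi}}\int_Tm^{-3/2}\sqrt I\,du.
\]

\medskip
\noindent{\bf Rough lognormal coefficients.} Let $T=[0,1]$, $B=1$, $p=\infty$ and $A=e^{G-1/2}$, with $G$ as in Theorem \ref{pickands}. Then $\alpha=1$, $m=1/2$, $c=2$, and by that theorem
\[
S(n)=\int_\R\sqrt n\,e^{\sqrt ny-n/2}\,\P(\max G>y)\,dy\sim\mathcal H_\gamma n^{1/\gamma}.
\]
Theorem \ref{moments}(a) gives $\P(\max_u X(u)>t)\sim2\mathcal H_\gamma\,t^{-1}(2\log t)^{1/\gamma}$.

\medskip
\noindent{\bf Large slowly varying factors.} Let $T=\{1,2,\dots,\infty\}$, $B=1$, $p=\infty$ and $1>\delta_n\downarrow0$. Take a lognormal $A(\infty)$ with mean one and, independently, i.i.d.\ symmetric signs $\epsilon_i$. Put
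\[
A(i)=A(\infty)(1+\delta_n\epsilon_i),\qquad 2^n\le i<2^{n+1}.
\]
With probability at least $1/2$, one of these $2^n$ coordinates receives the sign $+$ in each of the first $n$ steps. So $S(n)\ge\frac12(1+\delta_n)^n$. By Theorem \ref{moments}(a), if $\delta_n$ decreases slowly enough, $\mathcal L$ eventually exceeds any given function of the form $t^{o(1)}$.

\section{Products and seminorms}\label{sec:prelim}

From now on \eqref{H0}--\eqref{H3} are in force, and $C$ denotes a constant that may change from line to line.

\subsection{Moments}
For $V\subset T$ put $a_V^+=\sup_V|A|$ and $a_V^-=\inf_V|A|$. If $0<s\le\alpha+\sigma$, dominated convergence shows that $\E(a_V^\pm)^s\to\E|A(u)|^s$ as $V$ shrinks to $u$. By \eqref{H3}, there is no $u$ with $|A(u)|=1$ a.s. So Jensen's inequality gives
\begin{equation}\label{jensen}
0<s'<s,\quad \E|A(u)|^s\le1\quad\Longrightarrow\quad\E|A(u)|^{s'}<1.
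\end{equation}
In particular, $\E|A(u)|^s<1$ for $0<s<\alpha$ and every $u$, while $\E|A(u)|^s>1$ for $s>\alpha$ and $u\in T_0$.

\begin{lem}\label{products}
Let $K\subset T$ be compact, $0<s\le\alpha+\sigma$ and $\vartheta>\max_K\E|A(u)|^s$. Then $\E\sup_K|\Pi_n|^s\le C\vartheta^n$.
\end{lem}
\begin{proof}
Cover $K$ by finitely many open sets $V$ with $\E(a_V^+)^s<\vartheta$. On each of them $|\Pi_n|$ is at most a product of $n$ independent copies of $a^+_V$.
\end{proof}

The next lemma lets us iterate \eqref{H0} although $B$ may depend on $X$.

\begin{lem}\label{chain}
There are copies $(A_n,B_n,Y_n)$, $n\ge1$, of $(A,B,X)$ and a copy $Y_0$ of $X$ such that $Y_{n-1}=A_nY_n+B_n$, the $A_n$ are independent, and $(A_1,\dots,A_n)$ is independent of $(Y_n,A_{n+1},B_{n+1},Y_{n+1})$.

Moreover, $\E\|gX\|^s<\infty$ whenever
\begin{equation}\label{subcrit}
0<s\le\alpha+\sigma\quad\text{and}\quad\max_{u\in\supp g}\E|A(u)|^s<1.
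\end{equation}
In particular, $\E\|X\|^s<\infty$ for $0<s<\alpha$.
\end{lem}
\begin{proof}
Given the variables already constructed, draw $(A_{n+1},B_{n+1},Y_{n+1})$ from the conditional law of $(A,B,X)$ given $AX+B=Y_n$. If $(A_1,\dots,A_n)$ is independent of $Y_n$, then it is independent of the new triple. Since $A_{n+1}$ and $Y_{n+1}$ are independent, the induction continues.

We have
\begin{equation}\label{iterate}
Y_0=\Pi_nY_n+B^{(n)},\qquad B^{(n)}=\sum_{i=1}^n\Pi_{i-1}B_i.
\end{equation}
By Lemma \ref{products}, $\Pi_nY_n\to0$ in probability. Under \eqref{subcrit} the quantities $\E\|g\Pi_{i-1}B_i\|^s\le\E\|g\Pi_{i-1}\|_\infty^s\,\E\|B\|^s$ decay geometrically, which proves the second assertion.
\end{proof}

Put $\zeta=\min(1,\alpha)$. We fix $\beta\in(\alpha,\alpha+\sigma)$ so close to $\alpha$ that
\[
\frac{\zeta}{\alpha+\sigma}+\frac{\beta-\zeta}{\alpha}<1.
\]
Let $\xi,\xi'$ be nonnegative random variables, possibly dependent. If $\E\xi^{\alpha+\sigma}<\infty$ and $\xi'$ has moments of all orders below $\alpha$, then H\"older's inequality gives
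\begin{equation}\label{holder}
\E\big[\xi^\zeta(\xi+\xi')^{\beta-\zeta}\big]<\infty.
\end{equation}

\subsection{The cone of seminorms}
Let $\cN$ be the set of seminorms $N$ on $C(T)$ such that $|g|\le|h|$ implies $N(g)\le N(h)$. We give it the topology of pointwise convergence and write $|N|=N(1)$. Since $N(g)\le|N|\,\|g\|_\infty$ and $C(T)$ is separable, the set $\Theta=\{N:|N|=1\}$ is compact and metrizable. We identify $\cN^*=\cN\setminus\{0\}$ with $(0,\infty)\times\Theta$ by writing $N=r\theta$.

The algebra $C(T)$ acts continuously on $\cN$ by $(aN)(g)=N(ag)$. Each $x\in\cX$ defines $N_x\in\cN$ by $N_x(g)=\|gx\|$, and $N_{ax}=aN_x$. If $g$ vanishes outside $V$, then
\begin{equation}\label{envelope}
a_V^-N(g)\le(AN)(g)\le a_V^+N(g).
\end{equation}

Let $\supp N$ be the set of points $u$ such that $g(u)\ne0$ implies $N(g)>0$. It is closed, and $N(g)$ depends only on the restriction of $|g|$ to it. This fact and the monotonicity of $N_x$ are checked in the Appendix. In particular, the only element of $\Theta$ with support $\{u\}$ is $\theta_u(g)=|g(u)|$. We write $\Theta_0$ for the set of $\theta\in\Theta$ whose support lies in a single block.

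A \emph{test function} is a bounded continuous function $f$ on $\cN$ that vanishes near $0$ and is Lipschitz for the metric
\[
D(N,N')=\sup_{\|g\|_\infty\le1}|N(g)-N'(g)|.
\]
An example is $\phi(N(g))$, where $\phi$ is bounded, Lipschitz and zero near $0$. Every test function satisfies
\begin{equation}\label{test}
|f(N)-f(N')|\le C\min(1,D(N,N'))\,\Ind_{\{|N|+|N'|\ge1/C\}}
\le C'D(N,N')^\zeta(|N|+|N'|)^{\beta-\zeta}.
\end{equation}
Finally, put $\cP f(N)=\E f(AN)$. Functions on $\cN^*$ are always extended by $f(0)=0$.

\section{Homogeneity and asymptotic independence}\label{sec:hom}

\subsection{Invariant measures}
For $0<\eps<\alpha$ let $w_\eps(r)=\min(r^{\alpha-\eps},r^{\alpha+\eps})$.

\begin{prop}\label{liouville}
Let $\nu$ be a measure on $\cN^*$ such that $\int w_\eps(|N|)\,d\nu<\infty$ for every $\eps\in(0,\alpha)$, and $\int\cP f\,d\nu=\int f\,d\nu$ for every Borel $f\ge0$. Then, for a finite measure $\Gamma$ on $\Theta_0$,
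\begin{equation}\label{nu}
\nu(dr,d\theta)=\alpha r^{-\alpha-1}\,dr\,\Gamma(d\theta).
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1. Concentration on a block.} By the Cauchy--Schwarz inequality,
\[
\E|A(u)A(v)|^{\alpha/2}\le\sqrt{\lambda(u)\lambda(v)}\le1.
\]
The left side equals $1$ exactly when $u$ and $v$ lie in the same block. Call every other pair $(u,v)$ \emph{separated}. This includes the pairs $(u,u)$ with $u\notin T_0$.

For a separated pair, choose open sets $V\ni u$ and $V'\ni v$ so small that $\Lambda=(a_V^+a_{V'}^+)^{1/2}$ satisfies $\E\Lambda^\alpha<1$. Then $\E\Lambda^{\alpha\pm\eps}<1$ for a small $\eps$. Take $g,h\in C(T)$ with $\{g\ne0\}=V$ and $\{h\ne0\}=V'$, and put $\Phi(N)=(N(g)N(h))^{1/2}$.

By \eqref{envelope}, $\Phi(\Pi_nN)\le\Lambda_1\cdots\Lambda_n\Phi(N)$, where the $\Lambda_i$ are independent copies of $\Lambda$. Also $w_\eps(zr)\le(z^{\alpha-\eps}+z^{\alpha+\eps})w_\eps(r)$. Invariance therefore gives
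\[
\int w_\eps(\Phi)\,d\nu\le\big[(\E\Lambda^{\alpha-\eps})^n+(\E\Lambda^{\alpha+\eps})^n\big]\int w_\eps(\Phi)\,d\nu.
\]
The integral is finite and the bracket tends to $0$, so $\Phi=0$ $\nu$-a.e.

Countably many of the sets $V\times V'$ cover all separated pairs, and $\Theta_0$ is the common zero set in $\Theta$ of the corresponding functions $\Phi$. Thus $\Theta_0$ is closed and $\nu$ is carried by $(0,\infty)\times\Theta_0$.

{\bf Step 2. Homogeneity.} Let $\theta\in\Theta_0$ and $u\in\supp\theta$. By continuity and separability, $|A|$ is a.s.\ equal to $|A(u)|$ on all of $\supp\theta$. So $A\theta=|A(u)|\,\theta$ a.s., and the direction $\theta$ does not move.

Disintegrate $\nu(dr,d\theta)=\nu_\theta(dr)\Gamma'(d\theta)$, where $\Gamma'$ is the $\Theta$-marginal of the finite measure $w_{\alpha/2}(|N|)\,\nu$. Apply invariance to products $\phi(r)\chi(\theta)$, with $\chi$ arbitrary and $\phi$ in a countable determining family. It follows that, for a.e.\ $\theta$, the Radon measure $\nu_\theta$ is invariant under multiplication by $|A(u)|$.

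By Theorem \ref{deny}, $\nu_\theta$ is a nonnegative combination of measures $r^{-s-1}dr$ with $\E[|A(u)|^s;A(u)\ne0]=1$. By \eqref{jensen}, the only positive solution is $s=\alpha$. A solution $s\le0$ cannot contribute, because $\nu_\theta(1,\infty)<\infty$. This proves \eqref{nu}.
\end{proof}

\subsection{Almost invariant measures}
We call a measure $\eta$ on $\cN^*$ \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(M1)] $\int N(g)^s\,d\eta<\infty$ whenever \eqref{subcrit} holds.
\item[(M2)] For every test function $f$ and every $n$, there is $C$ such that
\[
\Big|\int(f-\cP^nf)(N/t)\,d\eta\Big|\le Ct^{-\beta},\qquad t>0.
\]
\item[(M3)] $\int_{\{|N|>1\}}|N|^s\,d\eta=\infty$ for every $s>\alpha$.
\end{enumerate}
Write $\bar\eta(t)=\eta(|N|>t)$. By (M1), $\bar\eta(t)\le C_st^{-s}$ for $0<s<\alpha$, and by (M3), $\bar\eta(t)>0$. The main estimate is a pair of Potter bounds.

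\begin{lem}\label{potter}
Let $\eta$ be admissible and $\eps>0$. There is $C$ such that, for all $t\ge1$ and $r>0$,
\[
\bar\eta(t)\ge C^{-1}t^{-\alpha-\eps},\qquad\bar\eta(rt)\le C\max(r^{-\alpha+\eps},r^{-\alpha-\eps})\,\bar\eta(t).
\]
\end{lem}
\begin{proof}
Fix a Lipschitz function $\phi$ with $\Ind_{[2,\infty)}\le\phi\le\Ind_{(1,\infty)}$.

{\bf Step 1. An expanding piece.} Let $\alpha<s<\beta$. Suppose that $g$ vanishes outside a set $V$ with $\E(a_V^-)^s>1$, and put $F(t)=\eta(N(g)>t)$. Let $Z_n$ be a product of $n$ independent copies of $a^-_V$. We claim that
\[
\P(Z_n>2R)\ge R^{-s}\qquad\text{for some }n\text{ and some }R>1.
\]
Indeed, choose $K>2$ with $\E(a_V^-\wedge K)^s>1$. The product of the truncated variables is at most $Z_n\wedge K^n$. If the claim failed, its $s$-th moment would be at most $2^s+s2^s\int_2^{K^n}dy/y=O(n)$. But this moment grows exponentially.

Apply (M2) to $\phi(N(g))$ at level $Rt$. By \eqref{envelope},
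\[
F(Rt)\ge\P(Z_n>2R)F(t)-Ct^{-\beta}\ge R^{-s}F(t)-Ct^{-\beta}.
\]
Multiply by $(Rt)^s$ and iterate. As $s<\beta$, the errors are summable, and
\[
t^sF(t)\le(R^it)^sF(R^it)+Ct^{s-\beta}\qquad\text{for all }i\ge0.
\]
Taking the least $i$ with $R^it\ge t'$, we obtain
\begin{equation}\label{piece}
F(t)\le C(t'/t)^sF(t')+Ct^{-\beta},\qquad0<t\le t'.
\end{equation}

{\bf Step 2. The case $r\le1$.} Let $\alpha<s'<s<\beta$. By \eqref{jensen}, every point has a neighborhood $V$ such that either $\E(a_V^-)^s>1$ or $\max_{\overline V}\E|A(u)|^{s'}<1$. Take a finite partition of unity $(g_i)$ subordinate to such neighborhoods, so that $N(g_i)\le|N|\le\sum_iN(g_i)$. For pieces of the first kind we use \eqref{piece}. For pieces of the second kind, (M1) gives $\eta(N(g_i)>t)\le Ct^{-s'}$. Hence
\begin{equation}\label{global}
\bar\eta(t)\le C(t'/t)^s\bar\eta(t')+Ct^{-s'},\qquad1\le t\le t'.
\end{equation}

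By (M3), $t^{s'}\bar\eta(t)$ is unbounded on $[1,\infty)$. So there is a $t$ at which the left side of \eqref{global} exceeds the last term. With this $t$ fixed, we get
\begin{equation}\label{lower}
\bar\eta(t')\ge C^{-1}t'^{-s},\qquad t'\ge1.
\end{equation}
Since $s\in(\alpha,\beta)$ was arbitrary, this is the first assertion of the lemma.

It also shows that $t^{-s'}=o(\bar\eta(t))$. So for $t\ge t_0$ the last term of \eqref{global} can be absorbed in the left side. For $t<t_0$ we use $\bar\eta(t)\le Ct^{-\alpha/2}\le Ct^{-s}$ and \eqref{lower}. In both cases
\begin{equation}\label{down}
\bar\eta(t)\le C(t'/t)^s\bar\eta(t'),\qquad0<t\le t',\quad t'\ge1.
\end{equation}

{\bf Step 3. The case $r\ge1$.} Let $0<s<\alpha$. By Lemma \ref{products}, there is $n$ such that $Z=2\|\Pi_n\|_\infty$ satisfies $\E Z^s<1$. Property (M2), applied to $\phi(2|N|)$, gives
\begin{equation}\label{up}
\bar\eta(t)\le\E\,\bar\eta(t/Z)+Ct^{-\beta},\qquad t>0,
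\end{equation}
where $\bar\eta(\infty)=0$. Fix $t\ge1$ and let
\[
K_t=\sup_{r\ge1}\frac{r^s\bar\eta(rt)}{\bar\eta(t)},
\]
which is finite by (M1). Use \eqref{up} at level $rt$. On $\{Z\le r\}$ apply the definition of $K_t$, and on $\{Z>r\}$ apply \eqref{down}. Together with \eqref{lower}, this gives
\[
\frac{\bar\eta(rt)}{\bar\eta(t)}\le K_t\,r^{-s}\,\E Z^s+Cr^{-\beta}\,\E Z^\beta+Cr^{-\beta}.
\]
So $K_t\le K_t\E Z^s+C$, and $K_t$ is bounded uniformly in $t$.
\end{proof}

Define the rescaled measures $\eta_t$ by $\int f\,d\eta_t=\bar\eta(t)^{-1}\int f(N/t)\,d\eta$.

\begin{prop}\label{ratio}
Let $\eta$ be admissible. Every sequence of levels $t\to\infty$ has a subsequence along which $\eta_t$ converges vaguely to a measure $\nu$ of the form \eqref{nu}, where $\Gamma$ is a probability measure on $\Theta_0$. Along it, $\int f\,d\eta_t\to\int f\,d\nu$ for every Borel function $f$ that is $\nu$-a.e.\ continuous and satisfies
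\begin{equation}\label{dom}
|f(N)|\le C\min(1,|N|^\beta).
\end{equation}
In particular, $\bar\eta$ is regularly varying with index $-\alpha$.
\end{prop}
\begin{proof}
By Lemma \ref{potter}, $\sup_{t\ge1}\int w_\eps(|N|)\,d\eta_t<\infty$ for every $\eps\in(0,\alpha)$. Since $\Theta$ is compact, a subsequence converges vaguely on $\cN^*$ to a measure $\nu$, and $\int w_\eps(|N|)\,d\nu<\infty$. For small $\eps$, the ratio $\min(1,r^\beta)/w_\eps(r)$ tends to $0$ at both ends of $(0,\infty)$. So the convergence extends to the functions described in the statement.

If $f$ is a test function, then $f$ and $\cP f$ are continuous and satisfy \eqref{dom}. By (M2) and \eqref{lower},
\[
\int(f-\cP f)\,d\eta_t=O\big(t^{-\beta}/\bar\eta(t)\big)\to0.
\]
So $\int f\,d\nu=\int\cP f\,d\nu$. By the Stone--Weierstrass theorem, test functions determine Radon measures on $\cN^*$. Thus $\nu$ is invariant and Proposition \ref{liouville} applies.

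Finally, $\nu$ charges no sphere $\{|N|=r\}$. Hence, along the subsequence, $\bar\eta(rt)/\bar\eta(t)\to r^{-\alpha}\Gamma(\Theta_0)$. Taking $r=1$ shows that $\Gamma(\Theta_0)=1$. The limit $r^{-\alpha}$ does not depend on the subsequence, so $\bar\eta$ is regularly varying.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{renewal}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Regular variation.} Clearly (i) and (ii) exclude each other. Suppose that (i) fails, and let $\eta$ be the law of $N_X$, restricted to $\cN^*$. Then (M3) holds, and (M1) is contained in Lemma \ref{chain}.

To check (M2) we use \eqref{iterate}. Since $D(N_x,N_y)\le\|x-y\|$, inequality \eqref{test} gives
\[
\big|f(N_{Y_0}/t)-f(\Pi_nN_{Y_n}/t)\big|\le Ct^{-\beta}\|B^{(n)}\|^\zeta\big(\|B^{(n)}\|+\|\Pi_nY_n\|\big)^{\beta-\zeta}.
\]
By Lemma \ref{chain}, $\E\|B^{(n)}\|^{\alpha+\sigma}<\infty$ and $\|\Pi_nY_n\|$ has moments of all orders below $\alpha$. So the right side has expectation $O(t^{-\beta})$ by \eqref{holder}. As $\Pi_n$ and $Y_n$ are independent, this is (M2). Proposition \ref{ratio} now gives (ii).

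If $g,h$ are as in the theorem and $\theta\in\Theta_0$, then one of them vanishes on $\supp\theta$. So the closed set $\{N(g)\ge1,\ N(h)\ge1\}$ is null for every limit measure $\nu$. This proves \eqref{indep}.

{\bf Step 2. The degenerate case.} Let $X$ be independent of $(A,B)$, and suppose that $\E\|X\|^s<\infty$ for some $s\in(\alpha,\beta)$. Take an i.i.d.\ sequence $(A_n,B_n)$ and copies $X',X''$ of $X$, all independent. Both $\Pi_nX'+B^{(n)}$ and $\Pi_nX''+B^{(n)}$ have the law of $X$. Therefore $\E\|\Pi_n(X'-X'')\|^s$ is bounded in $n$.

Every $u\in T_0$ has a neighborhood $V$ with $\E(a_V^-)^s>1$. If $0\le g\le1$ vanishes outside $V$, then
\[
\E\|\Pi_n(X'-X'')\|^s\ge\big(\E(a_V^-)^s\big)^n\,\E\|g(X'-X'')\|^s,
\]
so $gX$ is a.s.\ constant. A finite sum of such functions $g$ is positive on $T_0$.

Conversely, suppose that $gX$ is constant and $g$ has no zero on $T_0$. Write $1=hg+g'$, where $h,g'\in C(T)$ and $g'$ vanishes near $T_0$. Then $g'$ satisfies \eqref{subcrit} for some $s>\alpha$, and Lemma \ref{chain} gives (i).
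\end{proof}

The Remark after Theorem \ref{main} follows too. The map $x\mapsto N_x$ is continuous. So by Proposition \ref{ratio}, a limit point of the conditional laws of $X/\|X\|$ would be carried by unit vectors $x$ with $N_x\in\Theta_0$. In the two cases described there, no such vectors exist.

\medskip
For the rest of the paper $\cX=C(T)$. We first justify the properties of $m$ and $b$ stated in Section 2. The function $m$ is continuous by \eqref{H2}, and it is positive on $T_0$ by strict convexity of $y\log y$. Next,
\[
\big||x+y|^\alpha-|x|^\alpha\big|\le C|y|^\zeta(|x|+|y|)^{\alpha-\zeta},
\]
so $b$ is well defined and continuous by \eqref{holder} and dominated convergence. If $u\notin T_0$, then $\E|X(u)|^\alpha<\infty$ by Lemma \ref{chain}, and $b(u)=(1-\lambda(u))\E|X(u)|^\alpha\ge0$.

\begin{proof}[Proof of Theorem \ref{renewal}]
{\bf Step 1. The renewal measure.} Let $N_0=\|\cdot\|_*\in\cN$, and define a measure on $\cN^*$ by
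\[
U=\sum_{n\ge0}\P(\Pi_nN_0\in\cdot\,).
\]
Lemma \ref{products} gives (M1). For a test function $f$,
\[
\int(f-\cP^nf)(N/t)\,dU=\sum_{i<n}\E f(\Pi_iN_0/t)=O(t^{-\beta}),
\]
which is (M2). For $s>\alpha$, choose a nonempty open $V$ with $\E(a_V^-)^s>1$ and a nonzero $g$ vanishing outside $V$. Since $N_0(g)>0$, \eqref{envelope} gives $\int N(g)^s\,dU=\infty$. Together with (M1), this gives (M3). So $U$ is admissible.

Fix a subsequence of levels as in Proposition \ref{ratio}. By \eqref{H4}, $\Theta_0=\{\theta_u:u\in T_0\}$, so we may regard $\Gamma$ as a probability measure on $T_0$. Along the subsequence,
\begin{equation}\label{rhs}
\frac1{\bar U(t)}\sum_n\P(\|b^{1/\alpha}\Pi_n\|_*>t)=U_t\big(N(b^{1/\alpha})>1\big)\to\int b\,d\Gamma.
\end{equation}

{\bf Step 2. Telescoping.} We follow Goldie's method \cite{Gol}. Let $\phi$ be bounded, Lipschitz and zero near $0$, and put
\[
\psi(N)=\E\big[\phi(N(AX+B))-\phi(N(AX))\big].
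\]
This function is continuous. As in \eqref{test}, and by \eqref{holder},
\begin{equation}\label{psibound}
\E\big|\phi(N(AX+B))-\phi(N(AX))\big|\le C\min(1,|N|^\beta).
\end{equation}
By Lemma \ref{chain},
\[
\E\phi(\|\Pi_nY_n\|_*/t)-\E\phi(\|\Pi_{n+1}Y_{n+1}\|_*/t)=\E\psi(\Pi_nN_0/t).
\]
Summing over $n$ gives $\E\phi(\|X\|_*/t)=\int\psi(N/t)\,dU$. Therefore
\[
\frac{\E\phi(\|X\|_*/t)}{\bar U(t)}\to\int_{T_0}\int_0^\infty\psi(r\theta_u)\,\alpha r^{-\alpha-1}dr\,\Gamma(du).
\]

By \eqref{psibound}, we may exchange the integral in $r$ with the expectation defining $\psi$. For $y\ge0$ we have $\int\phi(ry)r^{-\alpha-1}dr=y^\alpha\int\phi(r)r^{-\alpha-1}dr$. So the limit equals
\[
\int b\,d\Gamma\cdot\int_0^\infty\phi(r)\,\alpha r^{-\alpha-1}dr.
\]
Approximating indicators from above and below, we get for every $r>0$
\begin{equation}\label{lhs}
\frac{\P(\|X\|_*>rt)}{\bar U(t)}\to r^{-\alpha}\int b\,d\Gamma.
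\end{equation}
Since $\int b\,d\Gamma>0$, both assertions hold along the subsequence by \eqref{rhs} and \eqref{lhs}. Every sequence of levels has such a subsequence, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{moments}}\label{sec:moments}

In this section $N_0=\|\cdot\|_p$, and $U$ is the renewal measure introduced above. We put $q=p/\alpha$, $\ell_n=|A_n|^\alpha$ and $L_n=|\Pi_n|^\alpha$. The notation $\|\cdot\|_q$ is also used for $q<1$.

Fix a continuous $g\ge0$. For $a\in C(T)$ put $y(a)=\|g^{1/\alpha}a\|_p^\alpha$, and define a probability measure $\mu_a$ on $T$ as follows.
\begin{itemize}
\item If $y(a)>0$ and $p<\infty$, then $\mu_a$ is proportional to $|g^{1/\alpha}a|^p\mu$.
\item If $y(a)>0$ and $p=\infty$, then $\mu_a$ is the unit mass at a maximum point of $|g^{1/\alpha}a|$, chosen as a measurable function of $a/\|a\|_\infty$.
\item If $y(a)=0$, then $\mu_a$ is any fixed probability measure.
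\end{itemize}
The random variable
\[
\xi_a=\int(\ell+1-\lambda)\,d\mu_a
\]
has mean one and satisfies $0\le\xi_a\le1+\|\ell\|_\infty$. Define
\[
\Psi(a)=y(a)\wedge1-\E\big[(y(a)\xi_a)\wedge1\big],\qquad H_g(t)=t^\alpha\sum_{n\ge0}\E\Psi(\Pi_n/t).
\]
The quantity $H_g(t)$ plays the role of an expected local time at level $t$. We evaluate it in two ways.

\begin{lem}\label{localtime}
Along any subsequence given by Proposition \ref{ratio} for $U$,
\[
\frac{H_g(t)}{t^\alpha\bar U(t)}\to\int gm\,d\Gamma.
\]
\end{lem}
\begin{proof}
By Jensen's inequality, $0\le\Psi\le1$. If $y(a)\le1$, then
\[
\Psi(a)=\E(y(a)\xi_a-1)^+\le y(a)^{\beta/\alpha}\,\E\xi_a^{\beta/\alpha}.
\]
So $\Psi(a)\le C\min(1,|aN_0|^\beta)$.

Suppose that $a_iN_0\to r\theta_u$ with $u\in T_0$. Then $y(a_i)\to r^\alpha g(u)$. If $g(u)>0$, then
\[
\int\operatorname{dist}(u,\cdot)\,d\mu_{a_i}\le\frac{\|\operatorname{dist}(u,\cdot)\,g^{1/\alpha}a_i\|_p}{\|g^{1/\alpha}a_i\|_p}\to0,
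\]
and so $\xi_{a_i}\to\ell(u)$. Whether or not $g(u)$ vanishes, it follows that
\[
\Psi(a_i)\to\Psi_u(r^\alpha g(u)),\qquad\text{where}\quad\Psi_u(y)=y\wedge1-\E[(y\ell(u))\wedge1].
\]

The closure of $\{aN_0:a\in C(T)\}$ carries all the measures $U_t$ and their limit $\nu$. On this closed set consider the upper and lower limits of $\Psi(a)$ as $aN_0\to N$. They are semicontinuous functions of $N$, they satisfy \eqref{dom}, and we have just seen that they agree $\nu$-a.e. By Proposition \ref{ratio}, the limit in the lemma exists and equals
\[
\int_{T_0}\int_0^\infty\Psi_u(r^\alpha g(u))\,\alpha r^{-\alpha-1}dr\,\Gamma(du)=\int_{T_0}g(u)\int_0^\infty\Psi_u(y)\frac{dy}{y^2}\,\Gamma(du).
\]
For $z\ge0$, direct integration gives
\[
\int_0^\infty\big[z(y\wedge1)-(zy)\wedge1\big]\frac{dy}{y^2}=z\log z,
\]
and the integrand has constant sign. Put $z=\ell(u)$ and take expectations. The inner integral above is then seen to be $m(u)$.
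\end{proof}

\begin{lem}\label{tanaka}
Let $0<m_-<m_+$, and suppose that $m_-<m<m_+$ on $T_0\cap\supp g$. Put $n_\pm=\lfloor\alpha\log t/m_\mp\rfloor$. Let $\Delta=0$ if $p\le\alpha$, and
\[
\Delta=\sum_{n_-\le n<n_+}S_{(1-\lambda)g}(n)\qquad\text{if }p>\alpha.
\]
There is $\delta>0$ such that, for large $t$, the distance from $H_g(t)$ to the interval with endpoints $S_g(n_-)$ and $S_g(n_+)$ is at most $\Delta+Ct^{-\delta}$.
\end{lem}
\begin{proof}
Put $\tau=t^\alpha$ and $M_n=y(\Pi_n)=\|gL_n\|_q$, so that $\E M_n=S_g(n)$. Let $\mu_n=\mu_{\Pi_n}$ and $\xi_{n+1}=\int(\ell_{n+1}+1-\lambda)\,d\mu_n$. Given $A_1,\dots,A_n$, the variable $\xi_{n+1}$ has mean one. By Lemma \ref{products}, $\sum_n\E(M_n\wedge\tau)<\infty$, so we may rearrange the series:
\begin{equation}\label{telescope}
\begin{split}
H_g(t)&=\sum_{n\ge0}\E\big[M_n\wedge\tau-(M_n\xi_{n+1})\wedge\tau\big]\\
&=M_0\wedge\tau+\sum_{n\ge0}\E\big[M_{n+1}\wedge\tau-(M_n\xi_{n+1})\wedge\tau\big].
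\end{split}
\end{equation}

{\bf Step 1. Early and late times.} Choose $m_-<m_-'<m_+'<m_+$ so that $m_-'<m<m_+'$ still holds on $T_0\cap\supp g$. By \eqref{H2}, uniformly in $u\in T$,
\[
\E\ell(u)^{1\pm\eps}=\lambda(u)\pm\eps m(u)+O(\eps^2).
\]
Near $T_0\cap\supp g$ we use $\lambda\le1$ and the bounds on $m$. On the rest of $\supp g$, the function $\lambda$ is bounded away from $1$. So for a small $\eps>0$,
\[
\max_{\supp g}\E\ell(u)^{1\pm\eps}<e^{\pm\eps m_\pm'}.
\]
Lemma \ref{products} then gives $\E M_n^{1\pm\eps}\le Ce^{\pm\eps m'_\pm n}$. Hence, for some $\delta>0$,
\[
\sum_{n\le n_-}\E\big[(M_n-\tau)^++(M_n\xi_{n+1}-\tau)^+\big]\le C\tau^{-\eps}e^{\eps m_+'n_-}\le Ct^{-\delta}
\]
and
\[
\sum_{n\ge n_+}\E\big[M_n\wedge\tau+(M_n\xi_{n+1})\wedge\tau\big]\le C\tau^{\eps}e^{-\eps m_-'n_+}\le Ct^{-\delta}.
\]
In \eqref{telescope} we may therefore remove the truncation for $n<n_-$ and discard the terms with $n\ge n_+$. The terms without truncation equal $S_g(n+1)-S_g(n)$. We obtain
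\[
H_g(t)=S_g(n_-)+\Sigma+O(t^{-\delta}),
\]
where $\Sigma$ is the part of the last sum in \eqref{telescope} with $n_-\le n<n_+$.

{\bf Step 2. The remaining times.} Put $d_n=M_{n+1}-M_n\xi_{n+1}$. With sums over $n_-\le n<n_+$,
\[
-\sum\E d_n^-\le\Sigma\le\sum\E d_n^+,\qquad\sum\E d_n=S_g(n_+)-S_g(n_-).
\]
We have $M_{n+1}=M_n\|\ell_{n+1}\|_{L^q(\mu_n)}$ for $q<\infty$, and $M_{n+1}\ge M_n\int\ell_{n+1}\,d\mu_n$ for $q=\infty$.

If $q\le1$, Jensen's inequality gives $d_n\le0$. So $S_g(n_+)-S_g(n_-)\le\Sigma\le0$.

If $q>1$, then $M_{n+1}\ge M_n\int\ell_{n+1}\,d\mu_n$, and so
\[
d_n^-\le M_n\int(1-\lambda)\,d\mu_n\le\|(1-\lambda)gL_n\|_q.
\]
Thus $\sum\E d_n^-\le\Delta$ and $-\Delta\le\Sigma\le S_g(n_+)-S_g(n_-)+\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $(\chi_i)$ be a finite continuous partition of unity. Since $cm=b$ on $T_0$, Lemma \ref{localtime} and \eqref{lhs} give
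\begin{equation}\label{sumH}
t^\alpha\,\P(\|X\|_p>t)\sim\sum_iH_{c\chi_i}(t).
\end{equation}
This holds along the subsequences of Proposition \ref{ratio}, and hence as $t\to\infty$. The left side is slowly varying by Theorem \ref{renewal}, so errors $O(t^{-\delta})$ are negligible. For (a), take the trivial partition and apply Lemma \ref{tanaka}, in which $\Delta=0$.

For (b), fix $\eps\in(0,1)$. Choose the partition and numbers $m_i$ so that
\[
m_i<m<(1+\eps)m_i\qquad\text{on }T_0\cap\supp\chi_i.
\]
The $m_i$ can be taken in a compact subset of $(0,\infty)$ that does not depend on $\eps$. Put $x=\alpha\log t$, and apply Lemma \ref{tanaka} with $g=c\chi_i$, $m_-=m_i$ and $m_+=(1+\eps)m_i$. By assumption,
\[
\frac{S_g(n_\pm)}{S(x)}\to m_\mp^{-\kappa}\int g\,d\rho.
\]
By \eqref{loss} and the uniform convergence theorem for regularly varying functions, $\limsup\Delta/S(x)\le C\eps\int g\,d\rho$. So every limit point of $H_{c\chi_i}(t)/S(x)$ is within $C\eps\int c\chi_i\,d\rho$ of $\int c\chi_im^{-\kappa}\,d\rho$, where $C$ depends on neither $i$ nor $\eps$. Sum over $i$, use \eqref{sumH}, and let $\eps\to0$.
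\end{proof}

\section{Smooth case}\label{sec:smooth}

Theorem \ref{smooth} will follow from Theorem \ref{moments}(b) once we know the moments. For $p=\infty$ and $T_0=T$, the next lemma is a version of Rissanen's formula \cite{Ris}. The change of measure in its proof is the one used by Dieker and Yakir \cite{DY} for Pickands constants.

\begin{lem}\label{laplace}
Suppose that all blocks are single points and that {\rm(S1)--(S3)} hold. For every continuous $g\ge0$,
\[
n^{-\kappa}S_g(n)\to q^{-\frac k{2q}}(2\pi)^{-\kappa}\int_{T_0}g\,\frac{(\det J)^{\frac12(1-\frac1q)}}{(\det Q)^{\frac12}}\,d\vol_j.
\]
\end{lem}
\begin{proof}
{\bf Step 1. Change of measure.} Under $\P_u$, let the $A_i$ be i.i.d., with law tilted by the density $\ell(u)/\lambda(u)$. Put $f_n=\log L_n$ and $\kappa_0=\frac k2(1-\frac1q)$. By Fubini's theorem,
\begin{equation}\label{DYformula}
S_g(n)=\int_T\lambda(u)^n\,\E_uW_n(g)\,du,\qquad W_n(g)=\frac{\|gL_n\|_q}{\|L_n\|_1}.
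\end{equation}
The densities are bounded by $C\|\ell\|_\infty$. So by (S1) and \eqref{H2}, all moments of $\|\log\ell\|_{C^2}$ under $\P_u$ are bounded uniformly in $u$. Also $F_u=\E_u\log\ell$ depends continuously on $u$ as an element of $C^2(T)$.

A ball of radius $r\le1$ centered in the convex body $T$ meets $T$ in volume at least $r^k/C$. Considering a ball around a maximum point of $f_n$, we find that $W_n(1)\le C(1+\|\nabla f_n\|_\infty)^k$. Hence
\begin{equation}\label{crude}
\sup_u\E_uW_n(1)^4\le Cn^{4k}.
\end{equation}

Moreover, for all $\delta>0$ and $i\ge1$,
\begin{equation}\label{lln}
\sup_u\P_u\big(\|f_n/n-F_u\|_{C^2}>\delta\big)=O(n^{-i}).
\end{equation}
To see this, approximate $\log\ell$ in the separable space $C^2(T)$ by a function of $A$ with finitely many values, so that the norm of the error has $\P_u$-mean less than $\delta/4$ for all $u$. Then apply the Marcinkiewicz--Zygmund inequality to the norm of the error and to the indicators of the values.

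{\bf Step 2. A uniform bound.} Let $u_0\in T_0$. By Jensen's inequality,
\[
F_{u_0}(v)-F_{u_0}(u_0)\le\log\lambda(v)\le0.
\]
The left side vanishes only if $\ell(v)=\ell(u_0)$ a.s., that is, only if $v=u_0$. Moreover, $\nabla F_{u_0}(u_0)=\nabla\lambda(u_0)=0$ and $\nabla^2F_{u_0}(u_0)=-J(u_0)$.

By compactness of $T_0$, there are $\delta>0$ and $C$ with the following property. Suppose that $\|f_n/n-F_{u_0}\|_{C^2}\le2\delta$ for some $u_0\in T_0$. Then $\nabla^2f_n\le-n/C$ on the intersection of $T$ with a ball of fixed radius around $u_0$. The maximum point $\hat u$ of $f_n$ lies in that ball, and for all $v\in T$,
\[
-G_n\sqrt n\,|v-\hat u|-Cn|v-\hat u|^2\le f_n(v)-f_n(\hat u)\le-C^{-1}n|v-\hat u|^2,
\]
where $G_n=n^{-1/2}|\nabla f_n(\hat u)|$. Integrating these bounds gives
\[
W_n(1)\le Cn^{\kappa_0}(1+G_n)^k.
\]

If $T_0$ lies in the interior of $T$, then so does $\hat u$ when $\delta$ is small, and $G_n=0$. If $T_0=T$, we take $u_0=u$ under $\P_u$. Since $\nabla f_n(\hat u)\cdot(\hat u-u)\ge0$, concavity gives $|\hat u-u|\le C|\nabla f_n(u)|/n$. Hence $G_n\le Cn^{-1/2}|\nabla f_n(u)|$. The last variable has uniformly bounded moments, because $\nabla f_n(u)$ is a sum of centered i.i.d.\ terms under $\P_u$.

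By \eqref{crude} and \eqref{lln}, the event $\|f_n/n-F_u\|_{C^2}>\delta$ is negligible. So there is a neighborhood $V$ of $T_0$ in $T$ such that
\begin{equation}\label{ui}
\sup_n\,\sup_{u\in V}\E_u\big(n^{-\kappa_0}W_n(1)\big)^2<\infty.
\end{equation}

{\bf Step 3. Laplace's method.} Let $u_n\to u_0$, where $u_0\in T_0$ is an interior point of $T$. By \eqref{lln}, $f_n/n\to F_{u_0}$ in $C^2(T)$, in $\P_{u_n}$-probability. Expanding $f_n$ at $\hat u$, we get
\[
n^{\frac k{2q}}\,\frac{\|gL_n\|_q}{L_n(\hat u)}\to g(u_0)\Big(\frac{2\pi}q\Big)^{\frac k{2q}}(\det J(u_0))^{-\frac1{2q}}
\]
in probability. For $q=\infty$ the limit is $g(u_0)$. Divide this by the same relation with $q=1$ and $g=1$. In view of \eqref{ui},
\[
n^{-\kappa_0}\,\E_{u_n}W_n(g)\to g(u_0)\,q^{-\frac k{2q}}(2\pi)^{-\kappa_0}(\det J(u_0))^{\frac12(1-\frac1q)}.
\]

By (S2) and Laplace's method in the normal directions, the measures $n^{(k-j)/2}\lambda(u)^n\,du$ converge weakly to
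\[
(2\pi)^{(k-j)/2}(\det Q)^{-1/2}\,d\vol_j\qquad\text{on }T_0.
\]
This limit does not charge $\partial T$. By \eqref{crude}, the contribution of $T\setminus V$ to \eqref{DYformula} is exponentially small. On $V$, the bound \eqref{ui} and the convergence along all sequences $u_n\to u_0$ allow us to pass to the limit. Since $\kappa=\kappa_0-(k-j)/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{laplace}, $S$ is regularly varying with index $\kappa$, and $S_g(n)/S(n)\to\int g\,d\rho$. Here $\rho$ has a continuous positive density with respect to $\vol_j$.

It remains to check \eqref{loss} when $T_0\ne T$. Consider $A'=\lambda^{-1/(2\alpha)}A$, and mark the corresponding objects with primes. Then $\lambda'=\lambda^{1/2}$ and $T_0'=T_0$, and on $T_0$ we have $Q'=Q/2$ and $J'=(J+I)/2$. So Lemma \ref{laplace} applies to $A'$, with the same $\kappa$. Since $n(1-\lambda)\le-n\log\lambda\le2\lambda^{-n/2}$, we have
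\[
nS_{(1-\lambda)g}(n)\le2S_g'(n),
\]
and \eqref{loss} follows. Theorem \ref{moments}(b) now gives the stated asymptotics.
\end{proof}

\section{Appendix}

We first state the results quoted above. The first is the Choquet--Deny theorem in Deny's form for unbounded measures, written for the multiplicative group. It is used in Proposition \ref{liouville}. The other two serve only to interpret $c$ and to work out an example.

\begin{thm}[\cite{Den}]\label{deny}
Let $M\ge0$ be a random variable with $\P(M>0)>0$, such that the law of $\log M$ given $M>0$ is non-arithmetic. Let $\nu$ be a nonnegative Radon measure on $(0,\infty)$ such that
\[
\int\E[\phi(Mr);M>0]\,\nu(dr)=\int\phi\,d\nu
\]
for all nonnegative $\phi\in C_c(0,\infty)$. Then $\nu$ is a nonnegative linear combination of the measures $r^{-s-1}dr$, where $s$ runs over the real solutions, at most two, of $\E[M^s;M>0]=1$.
\end{thm}

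\begin{thm}[{\cite[Theorem 4.1]{Gol}}]\label{goldie}
Let $A,B,X$ be real random variables such that $X\eqd AX+B$ and $X$ is independent of $(A,B)$. Suppose that $\E|A|^\alpha=1$, $\E|A|^\alpha\log^+|A|<\infty$, $\E|B|^\alpha<\infty$, and that $\log|A|$ given $A\ne0$ is non-arithmetic. Then
\[
\lim_{t\to\infty}t^\alpha\,\P(|X|>t)=\frac{\E\big[|AX+B|^\alpha-|AX|^\alpha\big]}{\alpha\,\E|A|^\alpha\log|A|}.
\]
The limit is positive if and only if $\P(Ax+B=x)<1$ for every $x\in\R$.
\end{thm}

\begin{thm}[\cite{Pic}]\label{pickands}
Let $G$ be a continuous centered stationary Gaussian process. Suppose that its covariance is $1-|u|^\gamma+o(|u|^\gamma)$ as $u\to0$, where $0<\gamma\le2$, and is less than $1$ for $u\ne0$. Then, with a constant $\mathcal H_\gamma\in(0,\infty)$,
\[
\P\big(\max_{[0,1]}G>y\big)\sim\mathcal H_\gamma\,y^{2/\gamma}\,\P(G(0)>y),\qquad y\to\infty.
\]
\end{thm}

We finish with the two elementary facts about seminorms used in Section \ref{sec:prelim}.

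\begin{proof}[Proof that $N_x\in\cN$]
Let $|g|\le|h|$ and put $g_\eps=g\bar h/(|h|^2+\eps)$. Then $\|g_\eps\|_\infty\le1$ and $\|g-g_\eps h\|_\infty\le\sqrt\eps$. So $\|gx\|\le\|hx\|+\sqrt\eps\,\|x\|$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof that $N(g)$ depends only on $|g|$ on $\supp N$]
For $u\notin\supp N$, choose $g_u$ with $g_u(u)\ne0$ and $N(g_u)=0$. The open set $\{g_u\ne0\}$ misses $\supp N$, so the support is closed.

Suppose that $g$ vanishes on $\supp N$. The compact set $\{|g|\ge\eps\}$ is covered by finitely many sets $\{g_{u_i}\ne0\}$. Hence $|g|\le\eps+C\sum_i|g_{u_i}|$ and $N(g)\le\eps|N|$. So $N(g)=0$. If now $|g|=|h|$ on $\supp N$, then $|N(g)-N(h)|\le N(|g|-|h|)=0$.
\end{proof}

\end{document}
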